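\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{conj}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\newtheorem{setup}[equation]{Setup}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Ddim}{Ddim}
\DeclareMathOperator{\Rdim}{Rdim}
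\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\cd}{cd}

\begin{document}
\title{Diagonal dimension of aspherical manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in characteristic zero, the wrapped Fukaya category of the cotangent bundle of every closed aspherical $n$-manifold has diagonal dimension $n$. This answers the aspherical case of a question of Hanlon-Hicks-Lazarev on diagonal dimension. More generally, under a finiteness condition on the fundamental group, we show that the diagonal dimension of a cotangent bundle is maximal exactly when the base is rationally essential. As an application, every Lefschetz fibration on such a cotangent bundle has at least $n+1$ critical values. The lower bound comes from the Frobenius on topological Hochschild homology.
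\end{abstract}

\maketitle

\section{Introduction}

Let $\kk$ be a field and $A$ a dg-algebra over $\kk$. Beilinson's resolution of the diagonal of $\mathbb{P}^n$ suggests a measure of the size of $\Perf(A)$: count the mapping cones needed to build the diagonal bimodule $A$ from external products of perfect modules. The least possible count is the \emph{diagonal dimension} $\Ddim(A)$, introduced by Ballard-Favero~\cite{BF} and studied for dg-algebras by Elagin-Lunts~\cite{EL}. It is an upper bound for the Rouquier dimension $\Rdim$~\cite{Rouquier}. One resolution of the diagonal suffices to bound it from above. A lower bound must rule out every choice of perfect modules at once, and the standard way to do this, going back to~\cite{Rouquier}, is to pass to a point at which the chosen modules become free.

This paper concerns examples in which no such point is at hand. Let $M$ be a closed connected smooth manifold of dimension $n \ge 1$. By work of Abouzaid~\cite{Ab1, Ab2}, the split-closed wrapped Fukaya category $\W(T^*M)$, with its standard grading and orientation data, is equivalent to $\Perf C_*(\Omega M; \kk)$, the category of perfect modules over chains on the based loop space. Hanlon-Hicks-Lazarev ask, in the opening question of~\cite{HHL}, for the Rouquier and diagonal dimensions of this category. The following is known.

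\begin{thm}[\cite{BC}, \cite{HHL}]
\label{thm:known}
We have $\Rdim \W(T^*M) \le \Ddim \W(T^*M) \le n$. Both dimensions are equal to $n$ when $M$ is a torus, and both are equal to $1$ when $M$ is a sphere.
\end{thm}

Hanlon-Hicks-Lazarev refine the upper bound using the Lusternik-Schnirelmann category of $M$ and the critical values of Morse functions. Much less is known in the other direction. The cuplength of $M$ bounds from below the generation time of one particular generator, the cotangent fiber~\cite{FH, HHL}, but this says nothing about other generators. The lower bounds of Bai-C\^ot\'e~\cite{BC} use commuting operators or point-like objects, such as the rank one local systems on a torus.

When $M$ is aspherical, $\W(T^*M)$ is the category of perfect complexes over the group algebra of $\pi_1(M)$. This algebra is rarely Noetherian, and a general aspherical manifold comes with no supply of finite dimensional local systems. Our main result requires no hypothesis on the group.

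\begin{thm}
\label{thm:main}
Let $\kk$ be a field of characteristic zero. If $M$ is a closed aspherical manifold of dimension $n$, then
\[
\Ddim \W(T^*M) = n.
\]
\end{thm}

Theorem~\ref{thm:main} is a special case of a description of the manifolds for which the bound in Theorem~\ref{thm:known} is attained. Write $\pi = \pi_1(M)$. Given a commutative ring $R$, let $R^w$ denote $R$ with $\pi$ acting through the orientation character $w$. We say $M$ is \emph{$R$-essential} if the classifying map $M \to B\pi$ sends the fundamental class to a nonzero element of $H_n(\pi; R^w)$.

\begin{thm}
\label{thm:essential}
Let $\kk$ be a field of characteristic zero and $M$ a closed connected $n$-manifold. Each of the following conditions implies the next:
\begin{enumerate}
\item $M$ is $\F_p$-essential for infinitely many primes $p$.
\item $\Ddim \W(T^*M) = n$.
\item $M$ is $\Q$-essential.
\end{enumerate}
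If the abelian group $H_n(\pi; \Z^w)$ is finitely generated, then the three conditions are equivalent.
\end{thm}

This is a categorical counterpart of the theorem, due to Berstein~\cite{Berstein} (see also~\cite{KR}), that a closed $n$-manifold has Lusternik-Schnirelmann category $n$ exactly when it is essential. The same method shows that, for a large class of groups $\Gamma$, the diagonal dimension of $\kk\Gamma$ is the rational cohomological dimension of $\Gamma$: see Theorem~\ref{thm:groups}.

Here is the idea of the proof of Theorem~\ref{thm:main}. The constant loops place the fundamental class of $M$ in the Hochschild homology of the group algebra, in degree $n$. If the diagonal dimension were less than $n$, then this class would be represented by Hochschild chains of length less than $n$ on the endomorphism algebra of some perfect complex. These chains must have positive internal degree. The Frobenius $\varphi_p$ on topological Hochschild homology multiplies internal degree by $p$, so for large $p$ it moves the class beyond the reach of any cocycle of degree $n$. But constant loops are fixed by the Frobenius, and this is a contradiction.

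The argument has several ancestors. In degree zero, a $p^{\mathrm{th}}$ power argument shows that nilpotent elements of a group algebra in characteristic zero have trace zero~\cite[Chapter 2]{Passman}. B\"okstedt-Hsiang-Madsen~\cite{BHM} use the cyclotomic structure on constant loops to detect group homology in algebraic $K$-theory, and Mathew~\cite{Mathew} uses the Frobenius at large primes to prove theorems on Hochschild homology in characteristic zero. We rely on the Nikolaus-Scholze construction of the Frobenius~\cite{NS} and on its filtered version, due to Antieau-Mathew-Morrow-Nikolaus~\cite{AMMN}.

As an application, we show that every Lefschetz fibration on the cotangent bundle of a closed aspherical $n$-manifold has at least $n+1$ critical values (Corollary~\ref{cor:lefschetz}). Our results do not determine the Rouquier dimension of $\W(T^*M)$, and they do not apply in positive characteristic; see Remark~\ref{rem:limits}.

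\subsection*{Overview of the paper}
Section~\ref{sec:prelim} collects what we need about diagonal dimension and topological Hochschild homology. In Section~\ref{sec:frob}, we prove a lower bound for the diagonal dimension of an arbitrary dg-algebra (Theorem~\ref{thm:criterion}), and we verify its hypothesis for classes coming from group homology (Proposition~\ref{prop:detect}). Theorems~\ref{thm:main} and~\ref{thm:essential} are proved in Section~\ref{sec:main}. Section~\ref{sec:app} contains the applications to Lefschetz fibrations and to group algebras.

\section{Preliminaries}
\label{sec:prelim}

From now on, $\kk$ has characteristic zero. Gradings are homological, $\Sigma$ denotes the shift, and modules are right modules unless we say otherwise. We regard rings and dg-rings as ring spectra. All tensor products are derived. Unadorned ones are taken over the sphere spectrum $\Sph$, so on rational objects they agree with $\otimes_\Q$. We write $Y_\Q = Y \otimes \Q$. A spectrum is \emph{$i$-connective} if its homotopy groups vanish in degrees less than $i$.

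The realization $|Z_\bullet|$ of a simplicial spectrum is the colimit of a sequence $|Z_\bullet|_0 \to |Z_\bullet|_1 \to \cdots$, where $|Z_\bullet|_m$ is the colimit of $Z_0, \dots, Z_m$ along the face maps. The cofiber of $|Z_\bullet|_{m-1} \to |Z_\bullet|_m$ is $\Sigma^m Z_m$.

\subsection{Diagonal dimension}

Let $G$ be an object of a triangulated category. We let $\langle G \rangle_0$ denote the class of summands of finite sums of shifts of $G$. For $m \ge 1$, we let $\langle G \rangle_m$ denote the class of summands of extensions of an object of $\langle G \rangle_0$ by an object of $\langle G \rangle_{m-1}$. Thus $m$ counts cones.

\begin{dfn}[\cite{BF, EL}]
Let $A$ be a dg-algebra over $\kk$. The \emph{diagonal dimension} $\Ddim(A)$ is the least $m$ for which there are a perfect left $A$-module $F$ and a perfect right $A$-module $G$ such that $A \in \langle F \otimes_\kk G \rangle_m$ in the derived category of $A$-bimodules. If there is no such $m$, then $\Ddim(A) = \infty$.
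\end{dfn}

This number depends only on the dg-category $\Perf(A)$, and it is the invariant denoted $\Ddim \Perf(A)$ in~\cite{EL, HHL}. We use the following form of the ghost lemma.

\begin{lem}[{\cite[Lemma 4.11]{Rouquier}}]
\label{lem:ghost}
Let $K_0 \to K_1 \to \cdots \to K_{m+1}$ be morphisms, each of which is sent to zero by $\Hom(\Sigma^i G, -)$ for all $i \in \Z$. If $K_0 \in \langle G \rangle_m$, then their composition is zero.
\end{lem}

The next lemma reduces our lower bounds to the case $\kk = \Q$.

\begin{lem}
\label{lem:field}
If $A$ is a dg-algebra over $\Q$, then $\Ddim(A) \le \Ddim(A \otimes \kk)$, where the right side is computed over $\kk$.
\end{lem}

\begin{proof}
Suppose $A \otimes \kk \in \langle F \otimes_\kk G \rangle_m$. In particular, $A \otimes \kk$ is a perfect bimodule. Write the bimodule $A$ as a filtered colimit of perfect bimodules $P_i$. Then some $P_i \otimes \kk \to A \otimes \kk$ has a section. Applying a $\Q$-linear retraction $\kk \to \Q$ shows that $P_i \to A$ has a section, so $A$ is perfect as well.

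The relation $A \otimes \kk \in \langle F \otimes_\kk G \rangle_m$ is therefore witnessed by finitely many perfect objects, morphisms, and triangles. Since $\Perf(-)$ commutes with filtered colimits of dg-algebras, these are all defined over a finitely generated $\Q$-subalgebra of $\kk$. After base change to the residue field at a maximal ideal, we may assume $\kk$ is a number field.

Now restrict scalars to $\Q$. The modules $F$ and $G$ are perfect over $A$. The bimodule $F \otimes_\kk G$ is a summand of $F \otimes G$, because $\kk$ is a direct factor of the ring $\kk \otimes \kk$. Finally, $A$ is a summand of $A \otimes \kk$. Hence $A \in \langle F \otimes G \rangle_m$.
\end{proof}

\subsection{Chains on loop spaces}

We consider spaces of the following kind.

\begin{setup}
\label{setup}
Let $X$ be a connected CW complex with fundamental group $\pi$. Assume that the cellular chain complex of its universal cover is chain homotopy equivalent to a complex of projective $\Z\pi$-modules that is finitely generated in each degree. Set $A_X = C_*(\Omega X; \kk)$.
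\end{setup}

Finite complexes are examples, as are classifying spaces of groups of type $FP_\infty$. The assumption implies that homology of $X$ with local coefficients commutes with products. We take $A_X$ to be the normalized chains on a simplicial group $\cG$ with $B\cG \simeq X$.

\begin{lem}
\label{lem:upper}
If the trivial module $\kk$ lies in $\langle A_X \rangle_m$, then $\Ddim(A_X) \le m$. In particular, $\Ddim(A_X) \le n$ when $X$ is a finite complex of dimension $n$.
\end{lem}

\begin{proof}
Bimodules over $A_X$ are modules over $C_*(\cG \times \cG; \kk)$. Induction along the diagonal $\cG \to \cG \times \cG$ is an exact functor that sends $A_X$ to $A_X \otimes_\kk A_X$ and $\kk$ to the diagonal bimodule. This proves the first statement. For the second, the skeleta of $X$ filter the module $\kk$, with $j^{\mathrm{th}}$ layer a sum of copies of $\Sigma^j A_X$ indexed by the $j$-cells.
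\end{proof}

\subsection{Topological Hochschild homology}
\label{sec:thh}

Given a ring spectrum $R$ and an $R$-bimodule $W$, we have
\[
\THH(R; W) = |W \otimes R^{\otimes \bullet}| \quad \text{and} \quad \THH(R) = \THH(R; R).
\]
If $R$ is a $\Q$-algebra, this is ordinary Hochschild homology over $\Q$, and we denote it by $\HH$. We use the following facts.

\begin{enumerate}
\item[(T1)] The spectrum $\THH(R)$ has an action of the circle. For each prime $p$, there is a natural \emph{Frobenius} map
\[
\varphi_p \colon \THH(R) \to \THH(R)^{tC_p}
\]
to the Tate construction for the cyclic subgroup of order $p$~\cite[\S III.2]{NS}.
\item[(T2)] These constructions extend functorially to small categories enriched in spectra, and Morita equivalences induce equivalences on $\THH$, with or without coefficients~\cite{AMGR, BM}.
\item[(T3)] If $V$ is an ordinary commutative $\F_p$-algebra, then $\tau_{\le 0}\THH(V) = V$, and the composition
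\[
V = \pi_0 \THH(V) \xrightarrow{\varphi_p} \pi_0 \big(\THH(V)^{tC_p}\big) \to \pi_0 \big(V^{tC_p}\big) = V
\]
is $v \mapsto v^p$~\cite[\S\S IV.1--IV.2]{NS}.
\end{enumerate}

\subsection{The filtration by internal degree}

Let $R$ be a ring spectrum, not necessarily connective. Its connective covers $(\tau_{\ge i} R)_{i \in \Z}$ form an algebra in $\Z$-filtered spectra under Day convolution. The cyclic bar construction of this algebra is a filtered spectrum $F^\bullet \THH(R)$ with circle action, and its colimit is $\THH(R)$. In simplicial degree $s$, the spectrum $F^i\THH(R)$ is the colimit of the spectra
\begin{equation}
\label{eqn:terms}
\tau_{\ge i_0} R \otimes \cdots \otimes \tau_{\ge i_s} R, \qquad i_0 + \cdots + i_s \ge i.
\end{equation}

\begin{thm}[{\cite[Appendix A]{AMMN}}]
\label{thm:filtered}
For each prime $p$ and $i \in \Z$, there is a map
\[
F^i \THH(R) \to \big(F^{pi} \THH(R)\big)^{tC_p}
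\]
compatible with the Frobenius $\varphi_p$ of $\THH(R)$.
\end{thm}

This is the twisted cyclotomic structure of \cite[Appendix A]{AMMN} for the indexing poset $\Z$. It arises by applying the Tate diagonal to the terms~\eqref{eqn:terms}, which repeats the list $i_0, \dots, i_s$ a total of $p$ times.

\begin{lem}
\label{lem:F}
Let $R$ be a ring spectrum.
\begin{enumerate}
\item The spectrum $F^i\THH(R)$ is $i$-connective.
\item We have $(F^i \THH(R))_\Q \simeq F^i \THH(R_\Q) \simeq \big|\tau_{\ge i}\big(R_\Q^{\otimes(\bullet + 1)}\big)\big|$.
\end{enumerate}
\end{lem}

\begin{proof}
The terms~\eqref{eqn:terms} are $i$-connective, and colimits preserve this property. This proves (1). Rationalization commutes with connective covers, tensor products, and colimits, which gives the first equivalence in (2). For the second, we must show that the colimit of the terms~\eqref{eqn:terms} for $R_\Q$ is the $i$-connective cover of $R_\Q^{\otimes(s+1)}$. This holds because a rational spectrum is a sum of shifts of $\Q$.
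\end{proof}

\section{A lower bound from the Frobenius}
\label{sec:frob}

This section contains the two halves of the contradiction described in the introduction. We first show that a small diagonal dimension forces the Frobenius to hide Hochschild classes of high degree. We then show that classes from group homology cannot be hidden.

\subsection{Classes detected by the Frobenius}

\begin{dfn}
Let $\Lambda$ be a ring and $z \in \pi_n \THH(\Lambda)$. We say $z$ is \emph{detected at $p$} if there is a $C_p$-equivariant map of spectra $f \colon \THH(\Lambda) \to \Sigma^n \F_p$, with trivial action on the target, such that
\[
f^{tC_p}(\varphi_p(z)) \ne 0 \quad \text{in } \pi_n\big((\Sigma^n \F_p)^{tC_p}\big) = \F_p.
\]
\end{dfn}

By naturality, $z$ is detected at $p$ whenever its image under some ring homomorphism $\Lambda \to \Lambda'$ is.

\begin{thm}
\label{thm:criterion}
Let $A$ be a dg-algebra over $\Q$, $\Lambda$ a ring, and $A \to \Lambda_\Q$ a morphism of dg-algebras. Suppose $z \in \pi_n \THH(\Lambda)$ satisfies the following:
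\begin{enumerate}
\item The image of $z$ in $\HH_n(\Lambda_\Q)$ lies in the image of $\HH_n(A; \Lambda_\Q)$.
\item The class $z$ is detected at infinitely many primes.
\end{enumerate}
Then $\Ddim(A \otimes \kk) \ge n$.
\end{thm}

The proof rests on a lemma about the length of Hochschild cycles.

\begin{lem}
\label{lem:short}
Let $B \to C$ be a morphism of dg-algebras over $\Q$, and assume $B \in \langle B \otimes B \rangle_m$ as a bimodule. If $n > m$, then the image of $\HH_n(B; C) \to \HH_n(C)$ is contained in the image of $\pi_n F^1 \THH(C)$.
\end{lem}

\begin{proof}
Let $\beta_\bullet = B^{\otimes(\bullet+2)}$ be the bar resolution of the bimodule $B$. Set $K_0 = B$, and for $j \ge 1$ let $K_j$ be the cofiber of $|\beta_\bullet|_{j-1} \to B$. There are cofiber sequences
\[
\Sigma^j \beta_j \to K_j \to K_{j+1}.
\]
The bimodule $K_j$ has an exhaustive filtration with layers $\Sigma^s \beta_s$ for $s \ge j$. The first page of the resulting spectral sequence is the bar resolution of the graded algebra $H_*(B)$, with the columns $s < j$ removed. The second page is therefore concentrated in the column $s = j$. It follows that $\Sigma^j \beta_j \to K_j$ is surjective on homology, so $K_j \to K_{j+1}$ is zero on homology.

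By Lemma~\ref{lem:ghost}, applied with $G = B \otimes B$, the map $B \to K_{m+1}$ is zero. Thus $|\beta_\bullet|_m \to B$ has a section. Tensoring with $C$ over the enveloping algebra of $B$, we find that every class in $\HH_n(B; C)$ comes from $|C \otimes B^{\otimes \bullet}|_m$.

Set $Z_\bullet = \tau_{\le 0}\big(C^{\otimes(\bullet+1)}\big)$. Lemma~\ref{lem:F}(2) gives a cofiber sequence
\[
F^1\THH(C) \to \HH(C) \to |Z_\bullet|.
\]
By the previous paragraph, the composition $\HH_n(B; C) \to \HH_n(C) \to \pi_n|Z_\bullet|$ takes values in the image of $\pi_n |Z_\bullet|_m$. The layers $\Sigma^s Z_s$ of $|Z_\bullet|_m$ have homotopy only in degrees at most $m$. Since $n > m$, the composition is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
By Lemma~\ref{lem:field}, we may assume $\kk = \Q$. Suppose that $A \in \langle F \otimes G \rangle_m$ for some $m < n$ and perfect modules $F$ and $G$. Let $F^\vee$ denote the $A$-dual of $F$. Choose a module $P_1$ that is built from $A$ by finitely many shifts and cones and has $G \oplus F^\vee$ as a summand. Set $P = A \oplus P_1$ and $B = \End_A(P)$.

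The dg-algebras $A$ and $B$ are Morita equivalent. The corresponding equivalence $W \mapsto P \otimes_A W \otimes_A P^\vee$ on bimodules sends $A$ to $B$ and $P^\vee \otimes P$ to $B \otimes B$. As $F \otimes G$ is a summand of $P^\vee \otimes P$, we have $B \in \langle B \otimes B \rangle_m$.

We next clear denominators. The module $P_1 \otimes_A \Lambda_\Q$ is quasi-isomorphic to a bounded complex of finitely generated free $\Lambda_\Q$-modules. Multiplying all of its differentials by a nonzero integer does not change its isomorphism class. If this integer is sufficiently divisible, then the differentials lift to matrices over $\Lambda$ whose consecutive products are zero. So there is a bounded complex $E$ of finitely generated free $\Lambda$-modules with $E_\Q \simeq P_1 \otimes_A \Lambda_\Q$. Set $C = \End_\Lambda(\Lambda \oplus E)$. Base change gives a morphism $B \to C_\Q$.

By (T2), there is an equivalence $\THH(\Lambda) \simeq \THH(C)$ that respects the circle action and the Frobenius. We use it to regard $z$ as an element of $\pi_n\THH(C)$. Morita invariance also identifies the map $\HH(A; \Lambda_\Q) \to \HH(\Lambda_\Q)$ with $\HH(B; C_\Q) \to \HH(C_\Q)$. Hypothesis (1) and Lemma~\ref{lem:short} now show that the rationalization of $z$ lifts to $\pi_n F^1\THH(C_\Q)$. By Lemma~\ref{lem:F}(2), there is an integer $N \ge 1$ such that $Nz$ lifts to $\pi_n F^1 \THH(C)$.

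Let $p > n$ be a prime that does not divide $N$, and let $f \colon \THH(C) \to \Sigma^n \F_p$ be any $C_p$-equivariant map. By Theorem~\ref{thm:filtered}, the class $\varphi_p(Nz)$ lifts to $\pi_n\big((F^p\THH(C))^{tC_p}\big)$. The restriction of $f$ to $F^p \THH(C)$ corresponds to a map of spectra
\[
(F^p\THH(C))_{hC_p} \to \Sigma^n \F_p.
\]
The source is $p$-connective by Lemma~\ref{lem:F}(1), so this map is null. Hence the restriction of $f$ is equivariantly null, and
\[
N \cdot f^{tC_p}(\varphi_p(z)) = f^{tC_p}(\varphi_p(Nz)) = 0.
\]
Since $N$ is invertible in $\F_p$, the class $z$ is not detected at $p$. This holds for all but finitely many primes, contradicting (2).
\end{proof}

\subsection{Crossed products}
\label{sec:crossed}

Let $\pi$ be a group acting by automorphisms on a commutative ring $V$. Let $\Lambda = V \rtimes \pi = \bigoplus_{g \in \pi} Vg$ be the crossed product, so that $gvg^{-1} = g \cdot v$. The spectrum $\THH(\Sph[\pi]; \Lambda)$ is the realization of the simplicial abelian group $\Lambda \otimes_\Z \Z[\pi^\bullet]$. The formula
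\begin{equation}
\label{eqn:maclane}
v[g_1 | \cdots | g_s] \mapsto v (g_1 \cdots g_s)^{-1} \otimes g_1 \otimes \cdots \otimes g_s
\end{equation}
identifies the standard complex computing $H_*(\pi; V)$ with the summand on which the total product of the group elements is $1$. Composing with $\THH(\Sph[\pi]; \Lambda) \to \THH(\Lambda)$, we obtain a homomorphism
\[
\iota \colon H_n(\pi; V) \to \pi_n \THH(V \rtimes \pi),
\]
which is natural in $V$.

\begin{prop}
\label{prop:detect}
Suppose $V$ is an $\F_p$-algebra in which $v^p = v$ for all $v \in V$. If $y \in H_n(\pi; V)$ is nonzero, then $\iota(y)$ is detected at $p$.
\end{prop}

\begin{proof}
We first describe $\iota$ in a way that is compatible with the Frobenius. Let $\cV$ be the linear category with object set $\pi$, morphisms $\cV(g, h) = Vhg^{-1} \subseteq \Lambda$, and composition given by multiplication. All of its objects are isomorphic and have endomorphism ring $V$. Let $\cE \subseteq \cV$ be the contractible groupoid with $\cE(g,h) = \{hg^{-1}\}$. The group $\pi$ acts on $\cV$ and $\cE$ by right translation of objects, and the evident functor $\cV \to \Lambda$ is strictly invariant. Set
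\[
Y = \THH(\cV), \qquad Y_0 = \THH(\Sph[\cE]; \cV), \qquad \overline{Y} = \tau_{\le 0} Y.
\]
These are spectra with $\pi$-action. By (T2), we have $Y \simeq \THH(V)$ and $Y_0 \simeq \THH(\Sph; V) = V$, and the composition $Y_0 \to Y \to \overline{Y}$ is an equivalence. Since $\overline{Y}$ is discrete, the action of $\pi \times S^1$ on it is pulled back from the action of $\pi$ on the $\F_p$-vector space $\pi_0 Y$.

The functor $\cV \to \Lambda$ induces a circle-equivariant map $\alpha \colon Y_{h\pi} \to \THH(\Lambda)$. In simplicial degree $s$, the spectrum $Y$ is a sum indexed by $\pi^{s+1}$, and $\pi$ permutes the indices freely. The orbits are the summands
\[
Vg_0 \otimes \cdots \otimes Vg_s \quad \text{of} \quad \Lambda^{\otimes(s+1)} \quad \text{with} \quad g_0 \cdots g_s = 1.
\]
The cyclic bar construction of $\Lambda$ splits according to the conjugacy class of $g_0 \cdots g_s$. Therefore $\alpha$ is the inclusion of a summand, and it has a circle-equivariant retraction $\rho$. In the same way, $(Y_0)_{h\pi}$ is the summand of $\THH(\Sph[\pi]; \Lambda)$ described by~\eqref{eqn:maclane}. Thus $y \in \pi_n (Y_0)_{h\pi}$, and $\iota$ is induced by
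\[
(Y_0)_{h\pi} \to Y_{h\pi} \xrightarrow{\alpha} \THH(\Lambda).
\]

Let $\overline{y}$ be the image of $y$ in $\pi_n \overline{Y}_{h\pi}$. It is nonzero, so there is an $\F_p$-linear map $c \colon \overline{Y}_{h\pi} \to \Sigma^n \F_p$ with $c(\overline{y}) = 1$. Define $f$ to be the equivariant composition
\[
\THH(\Lambda) \xrightarrow{\rho} Y_{h\pi} \to \overline{Y}_{h\pi} \xrightarrow{c} \Sigma^n \F_p.
\]
By naturality of the Frobenius, the class $f^{tC_p}(\varphi_p(\iota(y)))$ is the image of $y$ under
\begin{equation}
\label{eqn:chain}
(Y_0)_{h\pi} \to Y_{h\pi} \xrightarrow{(\varphi_p)_{h\pi}} (Y^{tC_p})_{h\pi} \to (\overline{Y}^{tC_p})_{h\pi} \to (\overline{Y}_{h\pi})^{tC_p} \xrightarrow{c^{tC_p}} (\Sigma^n \F_p)^{tC_p}.
\end{equation}

It remains to evaluate~\eqref{eqn:chain}. Write $T = \F_p^{tC_p}$, and choose an $\F_p$-linear retraction $r \colon T \to \F_p$ of the unit. For an $\F_p$-module spectrum $U$ with trivial $C_p$-action, there is a natural map $U \otimes_{\F_p} T \to U^{tC_p}$. It is an equivalence when $U$ has homotopy in a single degree, so in particular for $\overline{Y}$ and $\Sigma^n\F_p$. Under these equivalences, naturality identifies the composition of the last two maps in~\eqref{eqn:chain} with $c \otimes 1_T$. Hence~\eqref{eqn:chain}, followed by $1 \otimes r$, is $c \circ \theta_{h\pi}$, where $\theta$ is the $\pi$-equivariant map
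\[
Y_0 \to Y \xrightarrow{\varphi_p} Y^{tC_p} \to \overline{Y}^{tC_p} \simeq \overline{Y} \otimes_{\F_p} T \xrightarrow{1 \otimes r} \overline{Y}.
\]
The source and target of $\theta$ are discrete, so its equivariant homotopy class is determined by its effect on $\pi_0$. We may compute this effect on a single object of $\cV$, where it is $v \mapsto v^p = v$ by (T3). Therefore $\theta$ is the canonical equivalence $Y_0 \to \overline{Y}$. We conclude that $1 \otimes r$ sends $f^{tC_p}(\varphi_p(\iota(y)))$ to $c(\overline{y}) = 1$.
\end{proof}

\section{Diagonal dimension of cotangent bundles}
\label{sec:main}

\subsection{The lower bound}

Given a $\pi$-set $I$, let $\F_p^I$ denote the ring of all functions $I \to \F_p$. The results of Section~\ref{sec:frob} combine as follows.

\begin{thm}
\label{thm:lower}
Let $X$ be as in Setup~\ref{setup}, with classifying map $u \colon X \to B\pi$. Suppose that, for infinitely many primes $p$, there is a $\pi$-set $I_p$ such that
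\[
u_* \colon H_n(X; \F_p^{I_p}) \to H_n(\pi; \F_p^{I_p})
\]
is nonzero. Then $\Ddim(A_X) \ge n$.
\end{thm}

\begin{proof}
Let $S$ be the set of these primes. For $p \in S$, write $V_p = \F_p^{I_p}$, and choose $x_p \in H_n(X; V_p)$ with $u_*(x_p) \ne 0$. Set
\[
V = \prod_{p \in S} V_p \quad \text{and} \quad \Lambda = V \rtimes \pi.
\]
Since homology of $X$ commutes with products, there is a class $x \in H_n(X; V)$ with components $x_p$. Let $z = \iota(u_*(x)) \in \pi_n \THH(\Lambda)$. We apply Theorem~\ref{thm:criterion} to $z$ and the composition
\[
A = C_*(\cG; \Q) \to \Q\pi \to \Lambda_\Q.
\]

The formula~\eqref{eqn:maclane} makes sense when $g_1, \dots, g_s$ are simplices of $\cG$ of the same dimension, acting on $\Lambda$ through $\cG \to \pi$. It therefore defines a map $H_n(X; V_\Q) \to \HH_n(A; \Lambda_\Q)$. The composition of this map with $\HH_n(A; \Lambda_\Q) \to \HH_n(\Lambda_\Q)$ is the rationalization of $\iota \circ u_*$. This verifies hypothesis (1).

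For $p \in S$, the projection $\Lambda \to V_p \rtimes \pi$ sends $z$ to $\iota(u_*(x_p))$. This class is detected at $p$ by Proposition~\ref{prop:detect}, and hence so is $z$. This verifies hypothesis (2). We conclude that $\Ddim(A_X) = \Ddim(A \otimes \kk) \ge n$.
\end{proof}

\subsection{Inessential manifolds}

For the converse direction of Theorem~\ref{thm:essential}, we use the fact that the dg-algebra $A_M$ is Gorenstein. Precisely, if $M$ is a closed connected $n$-manifold, then $\kk$ is a perfect $A_M$-module, and Poincar\'e duality identifies its $A_M$-dual with $\Sigma^{-n}\kk^w$; see~\cite{DGI, Klein}. Thus there is an isomorphism
\begin{equation}
\label{eqn:PD}
\Hom_{\D(A_M)}(\kk, N) \cong H_n(N \otimes_{A_M} \kk^w),
\end{equation}
natural in the module $N$. When $N = \kk$, it sends the identity to a generator of $H_n(M; \kk^w)$.

\begin{prop}
\label{prop:inessential}
If a closed connected $n$-manifold $M$ is not $\Q$-essential, then $\Ddim(A_M) \le n-1$.
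\end{prop}

\begin{proof}
Write $A = A_M$; in this proof, tensor powers of $A$ are taken over $\kk$. Let $A^{\otimes(\bullet + 1)} \to \kk$ be the bar resolution of the trivial module. Set $N = |A^{\otimes(\bullet+1)}|_{n-1}$, and let $K$ be the cofiber of $N \to \kk$.

The complex $K \otimes_A \kk^w$ is filtered with layers $\Sigma^s A^{\otimes s}$ for $s \ge n$. Since $A$ is connective with $H_0(A) = \kk\pi$, the group $H_n(K \otimes_A \kk^w)$ is the space of $n$-chains modulo boundaries in the standard complex for $H_*(\pi; \kk^w)$. By naturality of the bar resolution for the map $A \to \kk\pi$, the map induced by $\kk \to K$ factors as
\[
H_n(M; \kk^w) \xrightarrow{u_*} H_n(\pi; \kk^w) \subseteq H_n(K \otimes_A \kk^w).
\]
Our assumption says that $u_* = 0$. By~\eqref{eqn:PD}, the map $\kk \to K$ is zero, and so $\kk$ is a summand of $N$.

The module $N$ is built with $n-1$ cones from possibly infinite sums of shifts of $A$. As $\kk$ is compact, \cite[Proposition 2.2.4]{BvdB} shows that finite sums suffice; that is, $\kk \in \langle A \rangle_{n-1}$. Now apply Lemma~\ref{lem:upper}.
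\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:essential}]
We have $\Ddim \W(T^*M) = \Ddim(A_M)$, and this is at most $n$ by Lemma~\ref{lem:upper}.

Assume (1), and let $I = \pi/\ker(w)$. For odd $p$, the $\pi$-module $\F_p^w$ is a summand of $\F_p^I$. Hence $H_n(M; \F_p^I) \to H_n(\pi; \F_p^I)$ is nonzero for infinitely many $p$, and Theorem~\ref{thm:lower} gives (2). Proposition~\ref{prop:inessential} shows that (2) implies (3).

Finally, assume (3), and suppose $H = H_n(\pi; \Z^w)$ is finitely generated. The image of the fundamental class has infinite order in $H$, so it is nonzero in $H/pH$ for all but finitely many $p$. Since $H/pH$ injects into $H_n(\pi; \F_p^w)$, condition (1) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The classifying map of an aspherical manifold is a homotopy equivalence, so $M$ is $\F_p$-essential for every $p$. Apply Theorem~\ref{thm:essential}.
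\end{proof}

\begin{ex}
Suppose $M$ is oriented and has a map of degree $e \ne 0$ to a closed oriented aspherical $n$-manifold. This map factors through $B\pi$, so $M$ is $\F_p$-essential for all $p \nmid e$. Thus $\Ddim \W(T^*M) = n$. For instance, this applies to every oriented connected sum with an aspherical summand.
\end{ex}

\begin{ex}
The rational cohomology ring of $M$ does not determine $\Ddim \W(T^*M)$. An aspherical rational homology sphere has diagonal dimension $n$ by Theorem~\ref{thm:main}, while $S^n$ has diagonal dimension $1$.
\end{ex}

\section{Applications to Lefschetz fibrations and group algebras}
\label{sec:app}

Hanlon-Hicks-Lazarev bound the diagonal dimension from above by geometric quantities~\cite[\S 1.1]{HHL}. Let $Q$ be a Weinstein domain with skeleton $\mathfrak{c}$. They prove that $\Ddim \W(Q) + 1$ is at most the number of critical values of any Lefschetz fibration on $Q$. They also prove that it is at most the number of action values on $\mathfrak{c} \cap \psi(\mathfrak{c})$, for any Hamiltonian diffeomorphism $\psi$ such that this intersection is transverse and lies in the smooth strata. The wrapped Fukaya category is invariant under Liouville homotopy, so Theorem~\ref{thm:essential} gives the following.

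\begin{cor}
\label{cor:lefschetz}
Let $M$ be a closed connected $n$-manifold that is $\F_p$-essential for infinitely many $p$; for instance, $M$ may be any closed aspherical manifold. Let $Q$ be a Weinstein domain that is Liouville homotopic to the cotangent disk bundle of $M$.
\begin{enumerate}
\item Every Lefschetz fibration on $Q$ has at least $n+1$ critical values.
\item For $\psi$ as above, the action takes at least $n+1$ distinct values on $\mathfrak{c} \cap \psi(\mathfrak{c})$.
\end{enumerate}
\end{cor}

Theorem~\ref{thm:lower} also applies to groups that do not satisfy Poincar\'e duality. Here we need infinite $\pi$-sets.

\begin{thm}
\label{thm:groups}
Let $\Gamma$ be a group of type $FP_\infty$ whose rational cohomological dimension $d = \cd_\Q \Gamma$ is finite. Set $D = H^d(\Gamma; \Z\Gamma)$. If $D \ne pD$ for infinitely many primes $p$, then
\[
\Ddim(\kk\Gamma) = d.
\]
\end{thm}

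\begin{proof}
The trivial $\kk\Gamma$-module has a resolution of length at most $d$ by finitely generated projective modules. So $\Ddim(\kk\Gamma) \le d$ by Lemma~\ref{lem:upper}.

The group $D/pD$ injects into $H^d(\Gamma; \F_p\Gamma)$. Since $\Gamma$ is of type $FP_\infty$, the $\F_p$-dual of $H^d(\Gamma; \F_p\Gamma)$ is $H_d(\Gamma; \F_p^\Gamma)$. The latter is therefore nonzero for infinitely many $p$. Theorem~\ref{thm:lower}, with $X = B\Gamma$ and $I_p = \Gamma$, gives $\Ddim(\kk\Gamma) \ge d$.
\end{proof}

\begin{ex}
The hypothesis holds when $D$ is a nonzero free abelian group. This is the case for arithmetic groups~\cite{BS} and mapping class groups of surfaces~\cite{Harer}. For these groups, $\Ddim(\kk\Gamma)$ is the virtual cohomological dimension.
\end{ex}

\begin{remark}
\label{rem:limits}
Our proof has three limitations.
\begin{enumerate}
\item It gives no lower bound for the Rouquier dimension. Lemma~\ref{lem:short} uses the vanishing of a map of bimodules, and a bound on Rouquier dimension only makes this map vanish on each module separately.
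\item It requires characteristic zero. A resolution of the diagonal over $\kk$ controls Hochschild homology over $\kk$, while the Frobenius is defined on $\THH$. We pass between the two by using that they agree rationally.
\item It only sees homology classes that are nonzero modulo infinitely many primes. This is the source of the finite generation hypothesis in Theorem~\ref{thm:essential} and of the hypothesis on $D$ in Theorem~\ref{thm:groups}. Theorem~\ref{thm:main} is not affected.
\end{enumerate}
\end{remark}

We expect that the third limitation comes from the method alone.

\begin{conj}
Let $\kk$ be a field of characteristic zero. Every closed $\Q$-essential $n$-manifold $M$ satisfies $\Ddim \W(T^*M) = n$, and every group $\Gamma$ of type $FP_\infty$ satisfies $\Ddim(\kk\Gamma) = \cd_\Q\Gamma$.
\end{conj}

\begin{thebibliography}{AMMN}

\bibitem[Ab1]{Ab1} M.~Abouzaid, \emph{A cotangent fibre generates the Fukaya category}, Adv. Math. \textbf{228} (2011).

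\bibitem[Ab2]{Ab2} M.~Abouzaid, \emph{On the wrapped Fukaya category and based loops}, J. Symplectic Geom. \textbf{10} (2012).

\bibitem[AMGR]{AMGR} D.~Ayala, A.~Mazel-Gee, and N.~Rozenblyum, \emph{Factorization homology of enriched $\infty$-categories}, arXiv:1710.06414.

\bibitem[AMMN]{AMMN} B.~Antieau, A.~Mathew, M.~Morrow, and T.~Nikolaus, \emph{On the Beilinson fiber square}, Duke Math. J. \textbf{171} (2022).

\bibitem[BC]{BC} S.~Bai and L.~C\^ot\'e, \emph{On the Rouquier dimension of wrapped Fukaya categories and a conjecture of Orlov}, Compos. Math. \textbf{159} (2023).

\bibitem[Be]{Berstein} I.~Berstein, \emph{On the Lusternik-Schnirelmann category of Grassmannians}, Math. Proc. Cambridge Philos. Soc. \textbf{79} (1976).

\bibitem[BF]{BF} M.~Ballard and D.~Favero, \emph{Hochschild dimensions of tilting objects}, Int. Math. Res. Not. (2012).

\bibitem[BHM]{BHM} M.~B\"okstedt, W.~C. Hsiang, and I.~Madsen, \emph{The cyclotomic trace and algebraic $K$-theory of spaces}, Invent. Math. \textbf{111} (1993).

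\bibitem[BM]{BM} A.~Blumberg and M.~Mandell, \emph{Localization theorems in topological Hochschild homology and topological cyclic homology}, Geom. Topol. \textbf{16} (2012).

\bibitem[BS]{BS} A.~Borel and J.-P. Serre, \emph{Corners and arithmetic groups}, Comment. Math. Helv. \textbf{48} (1973).

\bibitem[BvdB]{BvdB} A.~Bondal and M.~Van den Bergh, \emph{Generators and representability of functors in commutative and noncommutative geometry}, Mosc. Math. J. \textbf{3} (2003).

\bibitem[DGI]{DGI} W.~Dwyer, J.~Greenlees, and S.~Iyengar, \emph{Duality in algebra and topology}, Adv. Math. \textbf{200} (2006).

\bibitem[EL]{EL} A.~Elagin and V.~Lunts, \emph{Three notions of dimension for triangulated categories}, J. Algebra \textbf{569} (2021).

\bibitem[FH]{FH} D.~Favero and J.~Huang, \emph{Rouquier dimension is Krull dimension for normal toric varieties}, Eur. J. Math. \textbf{9} (2023).

\bibitem[Ha]{Harer} J.~Harer, \emph{The virtual cohomological dimension of the mapping class group of an orientable surface}, Invent. Math. \textbf{84} (1986).

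\bibitem[HHL]{HHL} A.~Hanlon, J.~Hicks, and O.~Lazarev, \emph{Relating categorical dimensions in topology and symplectic geometry}, arXiv:2308.13677.

\bibitem[Kl]{Klein} J.~Klein, \emph{The dualizing spectrum of a topological group}, Math. Ann. \textbf{319} (2001).

\bibitem[KR]{KR} M.~Katz and Y.~Rudyak, \emph{Lusternik-Schnirelmann category and systolic category of low-dimensional manifolds}, Comm. Pure Appl. Math. \textbf{59} (2006).

\bibitem[Ma]{Mathew} A.~Mathew, \emph{Kaledin's degeneration theorem and topological Hochschild homology}, Geom. Topol. \textbf{24} (2020).

\bibitem[NS]{NS} T.~Nikolaus and P.~Scholze, \emph{On topological cyclic homology}, Acta Math. \textbf{221} (2018).

\bibitem[Pa]{Passman} D.~Passman, \emph{The algebraic structure of group rings}, Wiley, 1977.

\bibitem[Ro]{Rouquier} R.~Rouquier, \emph{Dimensions of triangulated categories}, J. K-Theory \textbf{1} (2008).

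\end{thebibliography}

\end{document}
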